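\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsfonts, amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newenvironment{proofof}[1]{\medskip\noindent{\emph{Proof of #1.}}}{
\hfill\qed\\ }

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\U{{\mathcal U}}
\def\L{{\mathcal L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Chaotic continua and indecomposability]{Chaotic continua of expansive homeomorphisms and indecomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B45, 37B05, 37D05, 54F15}
\keywords{expansive homeomorphism, chaotic continuum, indecomposable continuum, inverse limit space, finitely presented system}

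\begin{abstract}
We show that a chaotic continuum of an expansive homeomorphism of a curve can be decomposable, which answers a question of Kato. In fact, the inverse limit space of an expanding self-covering of a Peano continuum is always a chaotic continuum, and it is indecomposable only if the Peano continuum is a circle. We also prove that every finitely presented system of positive dimension contains an indecomposable continuum. In dimension one this continuum can be chosen chaotic, and its composants are described dynamically.
\end{abstract}

\maketitle

\baselineskip=18pt

\section{Introduction}\label{sec:intro}

The classical curves (one-dimensional continua) that carry expansive homeomorphisms are solenoids and, more generally, the attractors of Williams \cite{W}. They are indecomposable, and their composants are the unstable leaves. To find this structure in arbitrary systems, Kato introduced continuum-wise expansive homeomorphisms \cite{K2} and their {\em chaotic continua} \cite{K3}, see Definition~\ref{def:chaotic} below. Every compact metric space of dimension at least two contains an indecomposable continuum \cite{Bi}, so the interesting case is that of curves. For an expansive or continuum-wise expansive homeomorphism $f$ of a curve $X$, Kato \cite[Problem 1.1]{K4} asked the following.
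\begin{itemize}
\item[(A)] Does $X$ contain an indecomposable continuum?
\item[(B)] What dynamical structure does such a continuum have?
\item[(C)] Is every chaotic continuum of $f$ indecomposable?
\end{itemize}

Positive answers have been obtained under restrictions on the graphs that approximate $X$. Mouron \cite{Mo} answered (A) for expansive homeomorphisms of inverse limits of graphs with a bounded number of cycles. Kato proved that chaotic continua are indecomposable when $X$ is $G$-like for a finite graph $G$, see \cite{K4}. For $G$-like continua, Darji and Kato \cite{DK} showed that positive entropy already produces an indecomposable subcontinuum; the Cantor fan shows that this fails for general curves. Without a restriction on $X$, it is known that $X$ contains uncountably many disjoint nondegenerate continua \cite{K1}, and Lipham \cite{L} recently derived this from positive entropy alone.

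In this paper we put no bound on the number of cycles. Our first result settles question (C).

\begin{theorem}\label{thm:covering}
Let $g$ be an expanding self-covering of a nondegenerate Peano continuum $Y$, and let $\sigma$ be the shift homeomorphism of $X = \underleftarrow\lim(Y,g)$. Then $\sigma$ is expansive and $X$ is a $u$-chaotic continuum of $\sigma$. It is indecomposable if and only if $Y$ is a circle.

In particular, if $Y$ is the Julia set of $g(z) = z^2-1$, then $X$ is a decomposable chaotic continuum of an expansive homeomorphism of a curve.
\end{theorem}

Following Fried \cite{F}, a homeomorphism is called {\em finitely presented} if it is expansive and a factor of a subshift of finite type. These are the expansive systems that admit Markov partitions. They include expansive homeomorphisms with the shadowing property, pseudo-Anosov maps, and the shifts of Theorem~\ref{thm:covering}. For this class we answer (A) and (B).

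\begin{theorem}\label{thm:fp}
Let $f : X \to X$ be a homeomorphism of a compact metric space with $\dim X > 0$. Assume that
\begin{itemize}
\item[(i)] $f$ is finitely presented, or
\item[(ii)] $X$ is a hyperbolic set of a $C^1$ diffeomorphism, $f$ is the restriction to $X$, and one of the bundles $E^s$, $E^u$ is one-dimensional.
\end{itemize}
Then $X$ contains an indecomposable continuum. If $\dim X = 1$, then $X$ contains an indecomposable chaotic continuum $K$ whose composants are precisely the continuum-wise unstable sets of $K$, or precisely the continuum-wise stable sets of $K$.
\end{theorem}

The hyperbolic set in (ii) need not be locally maximal. Both cases come from a result that holds for all continuum-wise expansive maps. Let us call a nondegenerate stable continuum $J$ a {\em comb base} if, for some $\eta > 0$, each point of $J$ lies in an unstable continuum of diameter at least $\eta$.

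\begin{theorem}\label{thm:general}
Let $f$ be a continuum-wise expansive homeomorphism of a compact metric space $X$ with $\dim X > 0$.
\begin{itemize}
\item[(i)] If $X$ contains no comb base, then it contains an indecomposable chaotic continuum whose composants are as in Theorem~\ref{thm:fp}.
\item[(ii)] If $X$ contains no indecomposable continuum, then there are $\delta > 0$ and a nonempty compact invariant set $Z \subset X$ such that every point of $Z$ lies both in a stable and in an unstable subcontinuum of $Z$ of diameter $\delta$.
\end{itemize}
\end{theorem}

We do not settle question (A) in general. Theorem~\ref{thm:general}(ii) reduces it to systems in which every point lies on both kinds of continua. By a theorem of Rodriguez Hertz \cite{RH}, this is what happens on Peano continua, and together with the proof of Theorem~\ref{thm:fp} this gives:

\begin{cor}\label{cor:peano}
No one-dimensional Peano continuum admits a finitely presented homeomorphism.
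\end{cor}

Obtaining indecomposable continua as minimal sets for a suitable property is a classical device, and Kato's construction of chaotic continua \cite{K3} also uses minimality. What we add is the analysis of the backward iterates of the proper subcontinua of such a minimal set (Proposition~\ref{pro:limit}). It replaces the counting of cycles in graph covers.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,d)$ is a compact metric space and $f : X \to X$ is a homeomorphism. A {\em continuum} is a nonempty compact connected metric space, and a {\em Peano continuum} is a locally connected one. A nondegenerate continuum is {\em indecomposable} if it is not the union of two proper subcontinua, or equivalently, if all its proper subcontinua have empty interior. The {\em composant} of a point is the union of the proper subcontinua containing it.

We use the following facts, see \cite{N, IN}. The subcontinua of $X$ form a compact space in the Hausdorff metric. If $x$ is a point of a continuum $A$, there is a continuous increasing path of continua from $\{x\}$ to $A$ (an {\em order arc}). Hence $A$ has subcontinua through $x$ of every diameter between $0$ and $\diam A$. If $O$ is a nonempty open subset of $A$, then every component of $A \setminus O$ meets $\Cl(O)$ ({\em boundary bumping}). Finally, the product of two nondegenerate continua has dimension at least two \cite{H}.

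The map $f$ is {\em expansive} with constant $e > 0$ if $d(f^n(x), f^n(y)) \le e$ for all $n \in \Z$ implies $x = y$. It is {\em continuum-wise expansive} with constant $c > 0$ if every nondegenerate continuum $A \subset X$ has an iterate with $\diam f^n(A) > c$. An expansive map is continuum-wise expansive with any constant $c \le e$.

A continuum $A$ is {\em stable} if $\diam f^n(A) \to 0$, and {\em unstable} if $\diam f^{-n}(A) \to 0$, as $n \to \infty$. Subcontinua of unstable continua are unstable, and so is the union of two intersecting unstable continua. For a closed set $K$ and $x \in K$, the {\em continuum-wise unstable set} $V^u(x;K)$ is the union of all unstable continua $A$ with $x \in A \subset K$. The set $V^s(x;K)$ is defined in the same way with stable continua.

\begin{df}[\cite{K3}]\label{def:chaotic}
A continuum $K \subset X$ is {\em $u$-chaotic} if
\begin{enumerate}
\item $V^u(x;K)$ is dense in $K$ for every $x \in K$, and
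\item there is $\tau > 0$ such that every neighborhood of every $x \in K$ contains a point $y \in K$ with $\liminf_{n \to \infty} d(f^{-n}(x), f^{-n}(y)) \ge \tau$.
\end{enumerate}
It is {\em $s$-chaotic} if it is $u$-chaotic for $f^{-1}$, and {\em chaotic} if it is one of the two.
\end{df}

In the rest of this section and in Section~\ref{sec:construction}, $f$ is continuum-wise expansive with constant $c$. Let $\U$ be the compact family of continua $A$ with $\diam f^{-n}(A) \le c$ for all $n \ge 0$. The next two lemmas go back to Ma\~n\'e \cite{Ma} and Kato \cite{K2}. We include the proofs in order to fix the constants.

\begin{lem}\label{lem:constants}
There are $\delta \in (0, c/4]$ and $N \in \N$ such that the following statements hold for all continua $A \subset X$, both for $f$ and for $f^{-1}$.
\begin{itemize}
\item[(a)] If $\diam A \le \delta$ and $\diam f^n(A) \le \delta$ for some $n \ge 0$, then $\diam f^j(A) \le c$ for $0 \le j \le n$.
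\item[(b)] We have $\diam f^{-n}(A) \to 0$ uniformly on $\U$. Every unstable continuum of diameter at most $\delta$ belongs to $\U$.
\item[(c)] If $A$ is unstable and $\diam A \ge \delta$, then $\diam f^k(A) > c$ for some $1 \le k \le N$, and $\diam f^j(A) > \delta$ for all $j \ge N$.
\end{itemize}
\end{lem}

\begin{proof}
By compactness, for each $\eps > 0$ there is $N(\eps)$ such that every continuum $A$ of diameter at least $\eps$ satisfies $\diam f^k(A) > c$ for some $|k| \le N(\eps)$. Choose $\delta \le c/4$ so small that $\diam A \le \delta$ implies $\diam f^k(A) < c$ for all $|k| \le N(c)$. Put $N = N(\delta)$.

(a) If the claim fails, an order arc gives a continuum $A' \subset A$ with $\max_{0 \le j \le n} \diam f^j(A') = c$. Let the maximum be attained at $j$. The choice of $\delta$ forces $N(c) < j < n - N(c)$. Then $f^j(A')$ contradicts the definition of $N(c)$.

(b) If $A \in \U$ and $n \ge N(\eps)$, then $\diam f^{-n}(A) < \eps$ by the definition of $N(\eps)$. For the second claim, apply (a) to $f^{-n}(A)$ with $n$ large.

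(c) Take a continuum $A' \subset A$ of diameter $\delta$. There is $|k| \le N$ with $\diam f^k(A') > c$, and $k \ge 1$ since $A' \in \U$. If $\diam f^j(A) \le \delta$ for some $j \ge N$, then $f^j(A') \in \U$ by (b), which contradicts $\diam f^k(A') > c$.
\end{proof}

We fix these constants and write $\U_\delta = \{ A \in \U : \diam A = \delta \}$. This family is compact, and by (b) it consists of all unstable continua of diameter $\delta$.

\begin{lem}\label{lem:escape}
Let $j \ge 0$, and let $D_k$ be continua with $\diam D_k \le \delta$ and $\diam f^j(D_k) > c$. If $i_k \to \infty$, then along a subsequence there are continua $E_k \subset f^{i_k}(D_k)$ converging to a member of $\U_\delta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:constants}(a), $\diam f^{i_k}(D_k) > \delta$ whenever $i_k \ge j$. Choose a continuum $E_k \subset f^{i_k}(D_k)$ of diameter $\delta$. As $f^{-i_k}(E_k) \subset D_k$, the same statement gives $\diam f^{-i}(E_k) \le c$ for $0 \le i \le i_k$. So every limit of the $E_k$ lies in $\U_\delta$.
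\end{proof}

\begin{rem}\label{rem:exist}
If $\dim X > 0$, then $X$ contains a nondegenerate stable or unstable continuum. Indeed, take a continuum $D$ with $0 < \diam D \le \delta$. If $\diam f^j(D) \le c$ for all $j \ge 0$, then $D$ is stable. Otherwise Lemma~\ref{lem:escape} applies with $D_k = D$.
\end{rem}

\section{Construction of minimal long sets}\label{sec:construction}

For $n \ge 0$, let $\L_n = \{ f^n(A) : A \in \U_\delta \}$. This is a compact family of unstable continua. Using order arcs, we see that for an unstable continuum $B$ and $x \in B$,
\begin{equation}\label{eq:extract}
\diam f^{-n}(B) \ge \delta \quad \Longrightarrow \quad x \in L \subset B \ \text{ for some } L \in \L_n .
\end{equation}

\begin{df}
A closed set $K \subset X$ is {\em long} if it contains a member of $\L_n$ for every $n \ge 0$. A point $x \in K$ is {\em deep in $K$} if for every $n \ge 0$ there is $L \in \L_n$ with $x \in L \subset K$.
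\end{df}

If $X$ contains a nondegenerate unstable continuum, then some iterate of it has diameter greater than $\delta$. Thus $\U_\delta \ne \emptyset$, and $X$ is long.

\begin{lem}\label{lem:chaotic}
Let $K$ be a long continuum such that $V^u(y;K)$ is dense in $K$ for every $y \in K$. Then $K$ is $u$-chaotic.
\end{lem}

\begin{proof}
We verify condition (2) of Definition~\ref{def:chaotic} with an avoidance argument in the style of \cite{Ma}. Choose $\tau > 0$ such that $d(p,q) \ge c/4$ implies $d(f^k(p), f^k(q)) \ge \tau$ for all $|k| \le N$.

Fix $x \in K$ and $m \ge 1$. Take $L \in \L_m$ with $L \subset K$, and put $t_0 = -m$ and $A_0 = f^{-m}(L) \in \U_\delta$. Given $t_i < 0$ and $A_i \in \U_\delta$, choose $1 \le k \le N$ with $\diam f^k(A_i) > c$, and put $t_{i+1} = t_i + k$. Some point of $f^k(A_i)$ is at distance more than $c/2$ from $f^{t_{i+1}}(x)$. Let $A_{i+1} \subset f^k(A_i)$ be a continuum of diameter $\delta$ through this point. Then $A_{i+1} \in \U_\delta$, and its distance to $f^{t_{i+1}}(x)$ exceeds $c/4$.

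Stop at the first $i$ with $t_i \ge 0$, and take $y_m \in f^{-t_i}(A_i) \subset L$. Every $t \in [-m,0]$ is within $N$ of one of $t_1, \dots, t_i$, so $d(f^t(x), f^t(y_m)) \ge \tau$ for all these $t$. A limit point $y \in K$ of $(y_m)$ therefore satisfies $d(f^{-n}(x), f^{-n}(y)) \ge \tau$ for all $n \ge 0$. The points of the dense set $V^u(y;K)$ are backward asymptotic to $y$, and (2) follows.
\end{proof}

\begin{lem}\label{lem:minimal}
Every long set contains a long set $K$ that is minimal under inclusion. Such a set $K$ is a $u$-chaotic continuum, and all its points are deep in $K$.
\end{lem}

\begin{proof}
Since each $\L_n$ is compact, the intersection of a chain of long sets is long. So Zorn's Lemma gives a minimal long set $K$.

The set of deep points of $K$ is closed, again by compactness of $\L_n$. To see that it is nonempty, choose $x_m \in L_m \subset K$ with $L_m \in \L_m$. For $m \ge n + N$ we have $\diam f^{-n}(L_m) > \delta$ by Lemma~\ref{lem:constants}(c). By \eqref{eq:extract}, $x_m$ then lies in a member of $\L_n$ contained in $K$. Hence every limit point of $(x_m)$ is deep.

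Let $x$ be deep. The closure of $V^u(x;K)$ is long and connected. By minimality it equals $K$, so $K$ is a continuum. If $y \in V^u(x;K)$, take an unstable continuum $C \subset K$ containing $x$ and $y$, and $L \in \L_n$ with $x \in L \subset K$. Applying \eqref{eq:extract} to $y \in C \cup L$, for each $n$, shows that $y$ is deep. Thus the deep points are dense, so every point of $K$ is deep. It follows that all the sets $V^u(x;K)$ are dense, and Lemma~\ref{lem:chaotic} applies.
\end{proof}

The main step is to describe the nonempty compact invariant set
\[
\alpha(K) = \bigcap_{m \ge 0} \Cl \Big( \bigcup_{n \ge m} f^{-n}(K) \Big).
\]

\begin{pro}\label{pro:limit}
Let $K$ be a minimal long set and $Z = \alpha(K)$.
\begin{itemize}
\item[(i)] Every point of $Z$ lies in an unstable continuum $A \subset Z$ of diameter $\delta$.
\item[(ii)] Let $B$ be a proper subcontinuum of $K$ which is not unstable. Then every point of $\alpha(B)$ lies in a stable continuum $D \subset Z$ of diameter $\delta$.
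\item[(iii)] If $B$ is a proper subcontinuum of $K$ with nonempty interior in $K$, then $B$ is not unstable and $\alpha(B) = Z$.
\end{itemize}
\end{pro}

\begin{proof}
(i) Let $z = \lim_k f^{-n_k}(x_k)$ with $x_k \in K$ and $n_k \to \infty$. Since $x_k$ is deep, $f^{-n_k}(x_k)$ lies in some $A_k \in \U_\delta$ contained in $f^{-n_k}(K)$. Take for $A$ a limit of the $A_k$.

(ii) First, $\diam f^{-n}(B) > \delta$ for all large $n$. Otherwise Lemma~\ref{lem:constants}(a) would show that some backward iterate of $B$ lies in $\U$, and $B$ would be unstable.

Let $z = \lim_k f^{-n_k}(b_k)$ with $b_k \in B$ and $n_k \to \infty$. For large $k$, choose a continuum $D_k \subset f^{-n_k}(B)$ of diameter $\delta$ containing $f^{-n_k}(b_k)$. Along a subsequence, $D_k$ converges to a continuum $D \subset Z$ of diameter $\delta$ with $z \in D$.

Suppose that $D$ is not stable. Then $\diam f^j(D) > c$ for some $j \ge 0$, so $\diam f^j(D_k) > c$ for all large $k$. Fix $m \ge 0$ and apply Lemma~\ref{lem:escape} with $i_k = n_k - m$. Since $f^{i_k}(D_k) \subset f^{-m}(B)$, we find a member of $\U_\delta$ inside $f^{-m}(B)$. As $m$ is arbitrary, $B$ is long. This contradicts the minimality of $K$.

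(iii) Let $O$ be the interior of $B$ in $K$. By minimality, $K \setminus O$ contains no member of $\L_{n_0}$ for some $n_0$. By \eqref{eq:extract} and Lemma~\ref{lem:constants}(b),
\begin{equation}\label{eq:bounded}
f^{-n_0}(C) \in \U \quad \text{for every unstable continuum } C \subset K \setminus O .
\end{equation}
Let $x \in K \setminus O$, and take $L \in \L_{n_0}$ with $x \in L \subset K$. Then $L$ meets $O$. By boundary bumping, the component $C$ of $x$ in $L \setminus O$ meets $\Cl(O) \subset B$. Now \eqref{eq:bounded} and the uniform convergence in Lemma~\ref{lem:constants}(b) give
\[
\sup_{x \in K} \, d\big( f^{-n}(x), f^{-n}(B) \big) \to 0 \qquad \text{as } n \to \infty .
\]
Hence $\alpha(B) = Z$. Moreover $\diam f^{-n}(K) \ge \delta$ for all $n \ge 0$, because $K$ is long. So $\diam f^{-n}(B)$ does not tend to zero.
\end{proof}

\section{Proofs of Theorems~\ref{thm:covering}, \ref{thm:fp} and \ref{thm:general}}\label{sec:proof}

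\begin{proofof}{Theorem~\ref{thm:general}}
(i) Assume first that $X$ contains a nondegenerate unstable continuum. Let $K$ be a minimal long set and $Z = \alpha(K)$. By Proposition~\ref{pro:limit}(i), any nondegenerate stable continuum in $Z$ would be a comb base, so there is none. By Proposition~\ref{pro:limit}(ii), every proper subcontinuum of $K$ is then unstable.

The continuum $K$ itself is not unstable, since it is long. Thus it is not the union of two proper subcontinua, and its proper subcontinua are exactly its unstable subcontinua. So $K$ is indecomposable, and the composant of $x$ is $V^u(x;K)$. By Lemma~\ref{lem:minimal}, $K$ is $u$-chaotic.

If $X$ contains no nondegenerate unstable continuum, then by Remark~\ref{rem:exist} it contains a nondegenerate stable one. In this case $f^{-1}$ has no comb base, and the argument above applies to $f^{-1}$.

(ii) By (i), $X$ contains a comb base, and hence a nondegenerate unstable continuum. Let $K$ be a minimal long set. It is decomposable by assumption, so it has a proper subcontinuum with nonempty interior. The three parts of Proposition~\ref{pro:limit} show that $Z = \alpha(K)$ has the required property.
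\end{proofof}

For Theorem~\ref{thm:fp} we must exclude comb bases in dimension one. For $r > 0$, let $W^s_r(x)$ be the set of $y \in X$ with $d(f^n(x), f^n(y)) \le r$ for all $n \ge 0$, and define $W^u_r(x)$ in the same way with $n \le 0$. We will use that if a nondegenerate continuum is a finite union of closed sets, then one of them has nonempty interior and therefore contains a nondegenerate continuum.

\begin{lem}\label{lem:fp}
If $f$ is finitely presented and $X$ contains a comb base, then $\dim X \ge 2$.
\end{lem}

\begin{proof}
Let $e$ be an expansivity constant, put $\eps = e/4$, and use Lemma~\ref{lem:constants} with $c = \eps$. By expansivity, $W^u_{2\eps}(y) \cap W^s_{2\eps}(z)$ contains at most one point, which we denote by $\langle y,z \rangle$ when it exists. The graph of $\langle \cdot, \cdot \rangle$ is closed. So its domain $\Delta \subset X \times X$ is closed, and it is continuous on $\Delta$.

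Let $\pi : \Sigma \to X$ be a factor map from a subshift of finite type. After passing to a higher block presentation, we may assume that $\Sigma$ is a one-step shift and that the finitely many sets $R_a = \pi(\{ \xi : \xi_0 = a \})$ have diameter at most $\eps$. Two sequences with the same zeroth symbol can be spliced, taking the past from one and the future from the other. Hence
\begin{equation}\label{eq:rectangle}
W^u_\eps(p) \cap W^s_\eps(q) \ne \emptyset \qquad \text{whenever } p, q \in R_a .
\end{equation}

Let $J$ be a comb base. Passing to a subcontinuum of diameter at most $\delta$, we may assume that $\diam f^n(J) \le \eps$ for all $n \ge 0$. For each $y \in J$ choose a nondegenerate continuum $C_y \in \U$ containing $y$, and put
\[
I(y) = \{ a : R_a \cap C_y \ne \emptyset \}.
\]
The function $I$ takes finitely many values. So for some $y_0 \in J$, the closure of $J_0 = \{ y \in J : I(y) = I(y_0) \}$ contains a nondegenerate continuum $J'$. Write $C = C_{y_0}$.

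Let $y \in J_0$ and $z \in C$, and choose $a$ with $z \in R_a$. Then $a \in I(y_0) = I(y)$, so there is $p \in R_a \cap C_y$. By \eqref{eq:rectangle} the set $W^u_\eps(p) \cap W^s_\eps(z)$ is nonempty, and $W^u_\eps(p) \subset W^u_{2\eps}(y)$. Therefore $(y,z) \in \Delta$. Since $\Delta$ is closed, $J' \times C \subset \Delta$.

Finally, $\langle \cdot, \cdot \rangle$ is injective on $J' \times C$. Suppose that $\langle y,z \rangle = \langle y',z' \rangle$. The orbits of $y$ and $y'$ are $4\eps$-close in the past, and they are $\eps$-close in the future because $y, y' \in J$. So $y = y'$. The orbits of $z$ and $z'$ are $4\eps$-close in the future, and $\eps$-close in the past because $C \in \U$. So $z = z'$. Thus $X$ contains a copy of $J' \times C$, which has dimension at least two.
\end{proof}

\begin{lem}\label{lem:hyp}
If $X$ is a hyperbolic set with $\dim E^u = 1$ and $X$ contains a comb base, then $\dim X \ge 2$.
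\end{lem}

\begin{proof}
The map $f$ is expansive. By the stable manifold theorem, for small $c$ every member of $\U$ through $y$ lies in the local unstable curve of $y$, and these curves depend continuously on $y$ in the $C^1$ topology. Let $J$ be a comb base, so small that $\diam f^n(J) \le c$ for $n \ge 0$ and that $E^u$ can be oriented continuously over $J$. For $y \in J$, let $\gamma_y$ be the oriented arc-length parametrization of the unstable curve with $\gamma_y(0) = y$.

For all sufficiently small $t_0 > 0$, each $y \in J$ lies in a member of $\U$ of diameter $2t_0$. This member is an arc of $\gamma_y$, so it contains $\gamma_y([0,t_0])$ or $\gamma_y([-t_0,0])$. Hence $J$ is the union of the two closed sets
\[
J_+ = \{ y : \gamma_y([0,t_0]) \subset X \}, \qquad J_- = \{ y : \gamma_y([-t_0,0]) \subset X \}.
\]
One of them, say $J_+$, contains a nondegenerate continuum $J'$. The map $(y,t) \mapsto \gamma_y(t)$ from $J' \times [0,t_0]$ to $X$ is continuous. If $\gamma_y(t) = \gamma_{y'}(t')$, then the orbits of $y$ and $y'$ are close both in the past and in the future. For small $c$ and $t_0$,  expansivity gives $y = y'$, and then $t = t'$. So this map is an embedding.
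\end{proof}

\begin{proofof}{Theorem~\ref{thm:fp} and Corollary~\ref{cor:peano}}
If $\dim X \ge 2$, then $X$ contains an indecomposable continuum by \cite{Bi}. Let $\dim X = 1$. In case (ii) we may assume that $\dim E^u = 1$, replacing $f$ by $f^{-1}$ if needed. By Lemmas~\ref{lem:fp} and \ref{lem:hyp} there is no comb base, and Theorem~\ref{thm:general}(i) gives the result.

For the corollary we use the main theorem of \cite{RH}: if $f$ is a continuum-wise expansive homeomorphism of a nondegenerate Peano continuum, then for each $r > 0$ the components of $x$ in $W^s_r(x)$ and in $W^u_r(x)$ have diameter bounded below, uniformly in $x$. For $r \le c/2$ these components are stable and unstable continua respectively. So there is a comb base, and if $f$ is finitely presented, then $\dim X \ge 2$ by Lemma~\ref{lem:fp}.
\end{proofof}

It remains to treat inverse limits. An {\em expanding self-covering} of $Y$ is a surjective local homeomorphism $g : Y \to Y$ for which there are a compatible metric $\rho$ and constants $\lambda > 1$, $r > 0$ with $\rho(g(y), g(y')) \ge \lambda \rho(y,y')$ whenever $\rho(y,y') \le r$. Such a map has contracting inverse branches on balls of a uniform radius, see \cite[Chapter 4]{PU}. Thus there is $\xi > 0$ with the following property.
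\begin{itemize}
\item[$(*)$] If $W \subset Y$ is connected and $\diam W < \xi$, then for every $n$ each component of $g^{-n}(W)$ is mapped homeomorphically onto $W$ by $g^n$ and has diameter at most $\lambda^{-n} \xi$.
\end{itemize}
We call these components the {\em lifts} of $W$. The space $X = \underleftarrow\lim(Y,g)$ consists of the sequences $x = (x_0, x_1, \dots)$ with $g(x_{i+1}) = x_i$. It has the metric $d(x,x') = \sum_i 2^{-i} \rho(x_i, x_i')$, and $\sigma(x) = (g(x_0), x_0, x_1, \dots)$.

\begin{proofof}{Theorem~\ref{thm:covering}}
If $d(\sigma^n(x), \sigma^n(x')) \le r$ for all $n \in \Z$, then for each $i$ the forward $g$-orbits of $x_i$ and $x_i'$ stay $r$-close, so $x_i = x_i'$. Hence $\sigma$ is expansive.

(1) {\em The continuum $X$ is $u$-chaotic.} Let $x, x' \in X$ and $n \ge 0$, and take a path $\gamma$ in $Y$ from $x_n$ to $x_n'$. Since $g$ is a covering, $\gamma$ lifts to a path $\hat\gamma$ in $X$ that starts at $x$ and has $n$-th coordinate $\gamma$. Cut $\gamma$ into $k$ pieces of diameter less than $\xi$. By $(*)$, the $(n+j)$-th coordinate of $\hat\gamma$ has diameter at most $k \lambda^{-j} \xi$. So the image of $\hat\gamma$ is an unstable continuum, and its endpoint agrees with $x'$ in the coordinates $0, \dots, n$. It follows that every $V^u(x;X)$ is dense. In particular, $X$ contains a nondegenerate unstable continuum, so it is long, and Lemma~\ref{lem:chaotic} applies.

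(2) {\em A finite union of arcs with connected preimages.} Cover $Y$ by nonempty connected open sets $W_1, \dots, W_k$ of diameter less than $\xi/2$, and choose distinct points $w_i \in W_i$. For $i \ne j$ with $W_i \cap W_j \ne \emptyset$, choose an arc $\Gamma_{ij} \subset W_i \cup W_j$ from $w_i$ to $w_j$. Let $\Gamma$ be the union of these arcs and the points $w_i$. We claim that $g^{-n}(\Gamma)$ is connected for every $n$.

The lifts of the $W_i$ under $g^n$ form an open cover of $Y$. Each lift of $W_i$ contains one point of $g^{-n}(w_i)$, which we call its marked point. Suppose that a lift of $W_i$ meets a lift of $W_j$, with $i \ne j$. Then both lie in a single lift of $W_i \cup W_j$, so by $(*)$ their marked points are joined by a lift of $\Gamma_{ij}$. As $Y$ is connected, all marked points lie in one component of $g^{-n}(\Gamma)$. Every lift of an arc $\Gamma_{ij}$ contains a marked point, and the claim follows.

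(3) {\em If $\Gamma = Y$, then $Y$ is a circle.} In this case one of the arcs $\Gamma_{ij}$ has nonempty interior, so $Y$ has an open subset $O$ homeomorphic to an open interval. Fix $z \in O$. For any $y \in Y$ and any $n$, the points $g^n(z)$ and $y$ are joined by a chain of at most $k$ of the sets $W_i$. Lifting this chain from $z$, we find a point of $g^{-n}(y)$ within distance $k \lambda^{-n} \xi$ of $z$. Hence $g^n(O) = Y$ for large $n$. Since $g^n$ is a local homeomorphism, $Y$ is a compact connected $1$-manifold without boundary.

(4) {\em If $Y$ is not a circle, then $X$ is decomposable.} By (3) there is $q \in Y \setminus \Gamma$. Choose a connected open neighborhood $W$ of $w_1$ with $\diam W < \xi$ and $q \notin \Cl(W)$, and let $E = \Gamma \cup \Cl(W)$. Each lift of $\Cl(W)$ under $g^n$ meets $g^{-n}(\Gamma)$, so $g^{-n}(E)$ is a continuum for every $n$. Therefore
\[
B = \{ x \in X : x_0 \in E \} = \underleftarrow\lim \big( g^{-n}(E), g \big)
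\]
is a continuum. It contains the nonempty open set $\{ x : x_0 \in W \}$, and it misses the points with $x_0 = q$. So $B$ is a proper subcontinuum with nonempty interior.

(5) If $Y$ is a circle, then $g$ is a covering whose degree has absolute value at least two. Then $X$ is a solenoid, which is indecomposable \cite{N}.

Finally, the critical point of $z^2 - 1$ has period two. So this polynomial is hyperbolic, its Julia set $Y$ is connected, locally connected and nowhere dense in the plane, and its restriction to $Y$ is an expanding self-covering, see \cite[\S 9 and \S 19]{Mi}. The points $0$, $-1$ and $\infty$ lie in three different components of the complement of $Y$, so $Y$ is not a circle. Since $Y$ is a curve, so is $X$. By (1) and (4), $X$ is a decomposable $u$-chaotic continuum.
\end{proofof}

\end{document}
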